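\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cf}{\mathbf{c}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\qb}{\mathbf{q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{INFINITELY MANY CRITICAL POINTS OF THE GINZBURG-LANDAU FUNCTIONAL WITH PRESCRIBED DEGREES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\dom\subset\R^2$ be a smooth bounded domain, with or without holes. We study the Ginzburg-Landau energy $E_\eps$ among maps which have modulus one on $\p\dom$ and a given degree on each component of $\p\dom$. When $\dom$ has holes, Dos Santos \cite{DS} obtained any finite number of local minimizers for $\eps$ small, and he asked whether critical points exist in simply connected domains. We prove that for every domain, every choice of degrees and every $\eps>0$ there are infinitely many critical points. They are saddle points, made of a long chain of boundary bubbles with alternating signs.
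\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the existence and the number of critical points of the Ginzburg-Landau functional when the modulus and the degrees, but not the phase, are prescribed on the boundary.

Let $\dom\subset\R^2\simeq\C$ be a smooth, bounded and connected open set, with boundary components $\Gamma_0,\dots,\Gamma_N$. Thus $\dom$ has $N$ holes, and $N=0$ is allowed. For $\eps>0$ we consider
\begin{equation}
E_\eps(u)=\frac12\int_\dom\Big\{|\n u|^2+\frac1{2\eps^2}(1-|u|^2)^2\Big\}
\end{equation}
on the class $\mathcal J=\{u\in H^1(\dom,\C)\,:\,|u|=1\text{ on }\p\dom\}$. A map $u\in\mathcal J$ has the degrees
\[
\deg_{\Gamma_l}(u)=\frac1{2\pi}\int_{\Gamma_l}u\times\p_\tau u\in\Z .
\]
Here $a\cdot b=\re(\bar ab)$, $a\times b=\im(\bar ab)$, $\nu$ is the outward normal to $\dom$ and $\tau=\imath\nu$. (The holes are therefore oriented clockwise. This is immaterial, since all degrees will be treated.) Given $\qb=(q_0,\dots,q_N)\in\Z^{N+1}$, the critical points with degrees $\qb$ are the solutions of
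\begin{equation}\label{GL}
\left\{\begin{array}{cl}
-\Delta u=\eps^{-2}u(1-|u|^2)&\text{in }\dom,\\
|u|=1,\quad u\times\p_\nu u=0&\text{on }\p\dom,\\
\deg_{\Gamma_l}(u)=q_l&\text{for }0\le l\le N.
\end{array}\right.
\end{equation}

The degrees are not continuous under weak $H^1$ convergence, and minimizers with given degrees often fail to exist \cite{BM}. For $N\geq1$, Berlyand and Rybalko \cite{BR} (one hole) and Dos Santos \cite{DS} (any number of holes) proved the following: given $\qb$ and $M$, problem \eqref{GL} has at least $M$ locally minimizing solutions when $\eps<\eps_1(\qb,M)$. The introduction of \cite{DS} asks whether \eqref{GL} has a solution when $N=0$, $q_0\neq0$ and $\eps$ is small.

Several partial answers are known. Berlyand, Mironescu, Rybalko and Sandier \cite{BMRS} found a solution of degree one for large $\eps$. Lamy and Mironescu \cite{LM} treated small $\eps$ under nondegeneracy assumptions on the domain. Rodiac \cite{R} removed these assumptions in degree one, and also found nonconstant solutions of degree zero. To our knowledge, existence in a general simply connected domain has remained open for $|q_0|\ge2$, and also for $|q_0|=1$ when $\eps$ is neither small nor large.

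Our main result is the following.

\begin{thm}\label{T1}
Let $N\ge0$, $\qb\in\Z^{N+1}$ and $\eps>0$. Then \eqref{GL} has a sequence of smooth solutions whose energies tend to $+\infty$. In particular it has infinitely many solutions, even up to multiplication by constants of modulus one.
\end{thm}

Thus the existence and multiplicity statement of \cite{DS} holds without holes, without smallness of $\eps$, and with $M=\infty$. The potential term is essential: in a disc, the critical points of the Dirichlet integral with degree $q_0$ are Blaschke products or their conjugates, and all have energy $\pi|q_0|$ \cite{BMRS}. A more precise statement is Theorem \ref{T2} below.

One feature of \cite{BR,DS} is not retained. Our solutions are not local minimizers, and we do not decide whether a simply connected domain can carry nonconstant local minimizers for small $\eps$.

The proof rests on a balance between two small energies. A vortex at distance $T\ll1$ from $\p\dom$ (a \emph{bubble}) costs about $\pi+2\pi\eps^{-2}T^2\log(1/T)$. Two such bubbles of opposite signs, at a small distance $r\gg T$ from each other, gain about $8\pi T^2/r^2$. If $n$ bubbles of alternating signs are spread along $\Gamma_0$, the two effects balance when $\log(1/T)$ is of order $\eps^2n^2$. For large $n$ the problem is therefore perturbative, whatever the value of $\eps$. The degrees are adjusted by means of bubbles of higher degree.

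The energy gained by inserting a bubble in a current is already the key point of \cite{BR,DS}; see also \cite{RS}. Here the current is created by the other bubbles. Using the number of bubbles as the large parameter is an idea of Wei and Yan \cite{WY}. Alternating chains near a boundary appear, for the Brezis-Nirenberg problem in a ball, in \cite{SWY}. To handle a ring without symmetry we solve for the spacings first and keep the rotation for the last step, as do del Pino, Wei and Yao \cite{DWY} for Schr\"odinger equations.

\section{Configurations of boundary bubbles}

From now on $\dom$, $\eps$ and $\qb$ are fixed, and constants may depend on them. We write $E=E_\eps$ and $|\qb|=\sum|q_l|$.

\subsection{Profiles}

Let $\HH=\{w=\xi+\imath y:y>0\}$ and $b_a(w)=(w-a)/(w-\bar a)$ for $a\in\HH$. Let $\mathcal B_k$ be the set of Blaschke products $B=b_{a_1}\cdots b_{a_k}$. We have $B=P/P^*$ with $P=\prod(w-a_j)$ and $P^*=\prod(w-\bar a_j)$, and the coefficients of $P$ identify $\mathcal B_k$ with an open subset of $\C^k$. The \emph{mass} of $B$ is $T(B)=\sum\im a_j$. As $|w|\to\infty$,
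\begin{equation}\label{asy}
\log B=-\frac{2\imath T(B)}{w}+O(|w|^{-2}),\qquad 1-|B|^2=\frac{4T(B)y}{|w|^2}+O(y|w|^{-3}).
\end{equation}
These expansions may be differentiated with respect to $B$. Hence
\[
U(B)=\lim_{Y\to\infty}\Big\{\frac1{8\pi}\int_{0<y<Y}(1-|B|^2)^2-T(B)^2\log Y\Big\},\qquad S(B)=\frac{U(B)}{T(B)^2}+\log T(B)
\]
are smooth functions on $\mathcal B_k$. The function $S$ is invariant under real translations and dilations of $w$. We remove this invariance by considering the manifold of \emph{profiles}
\[
\mathcal S_k=\Big\{B\in\mathcal B_k:\ \sum a_j=\imath\Big\}.
\]
It has dimension $2k-2$, and $T=1$ and $S=U$ on it.

\begin{lem}\label{Lshape}
For $k\ge2$ there is $s_k\in\R$ such that $\Sigma_k=\{B\in\mathcal S_k:S(B)\ge s_k\}$ is compact and nonempty, and $\n S\ne0$ on $\{B\in\mathcal S_k:S(B)=s_k\}$.
\end{lem}

The proof is given in Appendix \ref{App}. We let $\Sigma_1=\mathcal S_1$, which is a point. For each $k\le1+|\qb|$ we fix a relatively compact open neighbourhood $\Sigma_k'$ of $\Sigma_k$ in $\mathcal S_k$.

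\subsection{The approximate solutions}

For each $l$, fix a conformal map $c_l$, smooth up to the boundary, from $\{0\le\im\zeta<h\}/2\pi\Z$ onto a neighbourhood of $\Gamma_l$ in $\overline\dom$. For $x=c_l(\xi)\in\Gamma_l$ we use near $x$ the coordinate
\[
\zeta_x=|c_l'(\xi)|\,(c_l^{-1}-\xi).
\]
It flattens the boundary, vanishes at $x$, and satisfies $|\zeta_x'(x)|=1$. Two such coordinates differ by a real affine map.

Let $n$ be a large even integer, and set
\begin{equation}\label{delta}
r=\frac{|\Gamma_0|}{n},\qquad\rho=\frac r{100},\qquad\delta=\exp\Big(-\frac{\pi^2\eps^2}{2r^2}\Big).
\end{equation}
We write $\Ot(a)$ for a quantity bounded by $e^{o(n^2)}a=\delta^{-o(1)}a$ as $n\to\infty$, uniformly in all other parameters. Powers of $n$ and factors $e^{O(n)}$ are $\Ot(1)$.

Consider at most $n+N$ indices $i$, each with a sign $\sigma_i=\pm1$ and a degree $k_i\le1+|\qb|$. A \emph{configuration} is a family $\cf=(x_i,T_i,B_i)_i$ with
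\[
x_i\in\p\dom,\qquad|x_i-x_j|>r/4\ \ (i\ne j),\qquad|\log(T_i/\delta)|<n^{7/4},\qquad B_i\in\Sigma'_{k_i}.
\]
We write $\zeta_i=\zeta_{x_i}$ and $\chi_i=\chi(|\zeta_i|/\rho)$, where $\chi$ is a smooth cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The sets $\{|\zeta_i|<4\rho\}$ are disjoint. For a complex function $f$, we let $f^{[i]}=f$ if $\sigma_i=1$ and $f^{[i]}=\bar f$ if $\sigma_i=-1$. Define $Z=Z_\cf=\prod_iZ_i$ by
\[
Z_i^{[i]}=\begin{cases}B_i(\zeta_i/T_i)&\text{if }|\zeta_i|\le\rho,\\
\exp\big(\chi_i\log B_i(\zeta_i/T_i)\big)&\text{if }\rho\le|\zeta_i|\le2\rho,\\
1&\text{elsewhere.}\end{cases}
\]
Then $Z$ is smooth and $|Z|\le1$. On $\p\dom$ we have $|Z|=1$ and $Z\times\p_\nu Z=0$. Moreover
\begin{equation}\label{Zest}
|Z_i-1|\le\frac{CT_i}{T_i+|\zeta_i|},\qquad|\n Z_i|\le\frac{CT_i}{(T_i+|\zeta_i|)^2},\qquad\deg_{\Gamma_l}(Z)=\sum_{x_i\in\Gamma_l}\sigma_ik_i .
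\end{equation}

Here is the refined form of Theorem \ref{T1}.

\begin{thm}\label{T2}
For every sufficiently large even $n$, problem \eqref{GL} has a smooth solution $u_n$ with
\[
E_\eps(u_n)=\pi(n+|\qb|)+\delta^{2+o(1)}\qquad\text{and}\qquad\|u_n-Z_\cf\|_{L^\infty}=\Ot(\delta).
\]
The configuration $\cf$ has $n$ bubbles of alternating signs on $\Gamma_0$, one of degree $|q_0|+1$ and the others of degree one. It also has one bubble of degree $|q_l|$ on each $\Gamma_l$ with $l\geq1$ and $q_l\ne0$. The map $u_n$ is not a local minimizer of $E_\eps$ in $\mathcal J$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T1}]
The solutions given by Theorem \ref{T2} satisfy $E_\eps(u_n)\to\infty$.
\end{proof}

\section{Basic facts}

\subsection{Two identities}

For $u\in\mathcal J$, integrating the Jacobian gives
\begin{equation}\label{bog}
\frac12\int_\dom|\n u|^2=\pi\sum_l\deg_{\Gamma_l}(u)+2\int_\dom|\p_{\bar z}u|^2 .
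\end{equation}
Set $\mathcal N(u)=\Delta u+\eps^{-2}(1-|u|^2)u$. If $u\in\mathcal J\cap W^{2,8/5}$ and $u\times\p_\nu u=0$ on $\p\dom$, then
\begin{equation}\label{first}
dE(u)[\psi]=-\int_\dom\mathcal N(u)\cdot\psi+\int_{\p\dom}(u\cdot\p_\nu u)(u\cdot\psi).
\end{equation}

\subsection{The interaction kernels}

For $x\in\p\dom$, let $g_x$ be the Poisson kernel of $-\Delta+2\eps^{-2}$ with pole $x$. Let $h_x$ be the Poisson kernel of $-\Delta$, corrected by a combination of the harmonic measures of $\Gamma_1,\dots,\Gamma_N$ so as to have a single-valued harmonic conjugate $\tilde h_x$. The coefficients of this combination are smooth in $x$. By reflection, $h_x+\imath\tilde h_x-\imath/(\pi\zeta_x)$ is smooth near $x$. For $x\ne x'$ in $\p\dom$ we set
\[
K(x,x')=-\p_\nu g_{x'}(x),\qquad K'(x,x')=-\p_\nu h_{x'}(x)=-\p_\tau\tilde h_{x'}(x).
\]

We use two classical facts (see \cite[Chapter 7]{Tay} and \cite[Chapter 11]{Gr}). First, the Dirichlet-to-Neumann maps of $-\Delta$ and $-\Delta+2\eps^{-2}$ are classical pseudodifferential operators of order one on $\p\dom$, with principal symbol $|\xi|$. Second, the kernel of an operator of order zero on a curve satisfies the bounds in \eqref{ker} below. It follows that $K$ and $K'$ are smooth off the diagonal. It also follows that on $\Gamma_0$, parametrized by arc length, each of them has the form
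\begin{equation}\label{ker}
\sum_{m\in\Z}\frac1{\pi(x'-x+m|\Gamma_0|)^2}+\mathsf k(x,x'),\qquad\big|\p_x^a\p_s^b[\mathsf k(x,x+s)]\big|\le\frac{C_{a,b}}{|s|^{1+b}}\quad\text{for }0<|s|\le\tfrac34|\Gamma_0| .
\end{equation}
Finally, Hopf's lemma, applied to the solution of $-\Delta f+2\eps^{-2}f=0$ with boundary values $\mathbf 1_{\Gamma_0}$, gives
\begin{equation}\label{hopf}
a(x'):=\frac{2|\Gamma_0|}\pi\int_{\Gamma_0}K(x',x)\,dx>0\qquad\text{for }x'\in\p\dom\setminus\Gamma_0 .
\end{equation}

\subsection{Linearization at a profile}

Fix $\beta\in C_c^\infty(\HH)$, equal to $1$ near the zeros of all the profiles in the sets $\overline{\Sigma'_k}$. For $B\in\overline{\Sigma_k'}$ let
\[
\Lambda^B_m(\Phi)=\int_\HH\frac{\Phi}{B}\,w^m\,\p_{\bar w}\beta,\qquad0\le m<k .
\]
If $\Phi$ is holomorphic, then $\Lambda_m^B(\Phi)$ is $-\pi$ times the sum of the residues of $w^m\Phi/B$ in $\HH$. Hence
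\begin{equation}\label{res}
\text{for holomorphic }\Phi:\qquad\Lambda_m^B(\Phi)=0\text{ for all }m<k\iff\Phi/B\text{ is holomorphic in }\HH .
\end{equation}
We set
\[
\|\Phi\|_*^2=\int_\HH\Big(|\n\Phi|^2+\frac{|\Phi|^2}{|w+\imath|^{4}}\Big),\qquad Q_B(\Phi)=\int_\HH|\n\Phi|^2-\int_\R|B'|\,|\Phi|^2 .
\]

\begin{lem}\label{Lmodel}
There is $c_0\in(0,1)$ with the following property. If $B\in\overline{\Sigma_k'}$, $\|\Phi\|_*<\infty$, $B\cdot\Phi=0$ on $\R$ and $\Lambda_m^B(\Phi)=0$ for all $m<k$, then
\[
Q_B(\Phi)\ge c_0\min_{\kappa\in\R}\|\Phi-\imath\kappa B\|_*^2 .
\]
\end{lem}

\begin{proof}
Map $\HH$ conformally onto the disc, where $\|\cdot\|_*$ becomes an $H^1$ norm. On the boundary $\Phi=\imath Bf$ with $f$ real, so that $\Phi\times\p_\tau\Phi=|B'||\Phi|^2$. Integrating the Jacobian of $\Phi$ gives $Q_B(\Phi)=4\int|\p_{\bar w}\Phi|^2$. In particular, adding $\imath\kappa B$ to $\Phi$ changes neither $Q_B$ nor the hypotheses.

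Suppose that the lemma fails. Then there are $B_j\to B$ and admissible $\Phi_j$, orthogonal to $\imath B_j$, with $\|\Phi_j\|_*=1$ and $Q_{B_j}(\Phi_j)\to0$. The lower order terms are compact, so a subsequence converges strongly to some $\Phi\neq0$. This limit is orthogonal to $\imath B$ and satisfies $Q_B(\Phi)=0$. By \eqref{res}, $\Phi/B$ is holomorphic. Its trace is imaginary, so it is an imaginary constant. This is a contradiction.
\end{proof}

\section{Reduction to finitely many parameters}

Let $p=2+1/n$ and let $p'$ be its conjugate exponent. The embeddings $W^{1,p}\subset L^\infty$ and $W^{1,p'}\subset L^{2p/(p-2)}$ have norms $\Ot(1)$. So does the multiplication by $W^{1,p}$ on $W^{1,p}$ and on $W^{1,p'}$. Since $\Delta Z=0$ on $\{|\zeta_i|<\rho\}$, we obtain from \eqref{asy} and \eqref{Zest}
\begin{equation}\label{Znorm}
\|Z\|_{W^{1,p}}=\Ot(1),\qquad\|Z-1\|_{L^2}+\|\mathcal N(Z)\|_{L^2}=\Ot(\delta).
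\end{equation}

We impose the linear constraints
\[
\Lambda_{i,m}(u)=\Lambda_m^{B_i}\big(u^{[i]}\circ\zeta_i^{-1}(T_i\,\cdot)\big)\quad(0\le m<k_i),\qquad\Lambda_*(u)=\int_\dom\im u .
\]
They form a real linear map $\Lambda=\Lambda_\cf$ with values in $\R^d$, where $d=1+2\sum k_i$. We have $\Lambda_{i,m}(Z)=0$. By H\"older's inequality, $\Lambda$ has norm $\Ot(1)$ on $W^{1,p'}$.

The functions $w^m\p_{\bar w}\beta/B$ are linearly independent. Using rescaled test functions near the points $x_i$, and one fixed test function for $\Lambda_*$, we obtain a right inverse of $\Lambda$ with values in $C_c^\infty(\dom)$. Its norm is $\Ot(1)$ in $W^{1,p}$.

Let $X_s=\{\phi\in W^{1,s}(\dom,\C):Z\cdot\phi=0\text{ on }\p\dom\}$ and
\[
\Psi(\phi)=\frac{Z+\phi}{\sqrt{1+(Z\times\phi)^2}} .
\]
At each point of $\overline\dom$, $\Psi$ is a local diffeomorphism of $\C$ near $0$, tangent to the identity. Where $|Z|=1$, it sends the line $Z\cdot\phi=0$ to the unit circle. Thus $\Psi$ restricted to $X_p$ is a chart of $\mathcal J\cap W^{1,p}$ near $Z$, and $D\Psi(\phi)$ maps $X_{p'}$ onto
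\[
\mathcal T_u=\{\psi\in W^{1,p'}:u\cdot\psi=0\text{ on }\p\dom\},\qquad u=\Psi(\phi).
\]
We have $\Psi(\phi)=Z+\phi-\frac12Z(Z\times\phi)^2+O(|\phi|^3)$. By \eqref{first}, the second variation of $E\circ\Psi$ at $0$ is
\begin{equation}\label{Q}
Q(\phi,\phi)=\int_\dom\Big\{|\n\phi|^2+\frac{2(Z\cdot\phi)^2-(1-|Z|^2)|\phi|^2}{\eps^2}+(\mathcal N(Z)\cdot Z)(Z\times\phi)^2\Big\}-\int_{\p\dom}(Z\cdot\p_\nu Z)|\phi|^2 .
\end{equation}

\begin{lem}\label{Llin}
For large $n$, the map $(\phi,\lambda)\mapsto(Q(\phi,\cdot)-\lambda\cdot\Lambda,\ \Lambda\phi)$ is an isomorphism from $X_p\times\R^d$ onto $X_{p'}^*\times\R^d$. Its inverse has norm $\Ot(1)$.
\end{lem}

We prove this lemma in Section \ref{Slin}. It leads to the following reduction.

\begin{prop}\label{Pred}
For large $n$ and every configuration $\cf$, there is a unique $u=u_\cf\in\mathcal J\cap W^{1,p}$ such that
\[
\|u-Z\|_{W^{1,p}}\le\delta^{1/2},\qquad\Lambda(u)=0,\qquad dE(u)=\lambda\cdot\Lambda\ \text{ on }\mathcal T_u\ \text{ for some }\lambda\in\R^d .
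\]
Set $F(\cf)=E(u_\cf)-\pi\sum k_i$. Then:
\begin{enumerate}
\item $\|u_\cf-Z\|_{W^{1,p}}=\Ot(\delta)$, and $\cf\mapsto u_\cf$ is smooth with values in $W^{1,p}$.
\item If $v\in\mathcal J$, $\|v-Z\|_{W^{1,p}}=\Ot(\delta)$ and $|\Lambda(v)|+\|dE(v)\|_{\mathcal T_v^*}=\Ot(\delta^{3/2})$, then $E(v)=E(u_\cf)+\Ot(\delta^{5/2})$.
\item The derivatives of $F$ of any fixed order in the variables $(x_i,\log T_i,B_i)$ are $\Ot(1)$.
\item If $dF(\cf)=0$, then $u_\cf$ is a smooth solution of the first two lines of \eqref{GL}, with the same degrees as $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
We have to solve $\mathcal G(\phi,\lambda)=0$, where
\[
\mathcal G(\phi,\lambda)=\Big(\big[dE(\Psi(\phi))-\lambda\cdot\Lambda\big]\circ D\Psi(\phi),\ \Lambda(\Psi(\phi))\Big)\in X_{p'}^*\times\R^d .
\]
On the ball of radius $\delta^{1/3}$ in $X_p\times\R^d$, the derivatives of $\mathcal G$ of any fixed order are $\Ot(1)$, by the multiplication properties above. We have $\mathcal G(0,0)=\Ot(\delta)$ by \eqref{first} and \eqref{Znorm}, and $D\mathcal G(0,0)$ is the map of Lemma \ref{Llin}. The contraction principle gives a unique zero $(\phi_*,\lambda_*)$ in this ball. Throughout the ball,
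\begin{equation}\label{stab}
\|(\phi,\lambda)-(\phi_*,\lambda_*)\|\le\Ot(1)\,\|\mathcal G(\phi,\lambda)\| .
\end{equation}
Any $u$ as in the statement gives a point of the ball: testing against the right inverse of $\Lambda$ shows that $\lambda=\Ot(\delta^{1/2})$. This proves existence, uniqueness and the estimate in 1. Smoothness follows from the implicit function theorem in a fixed chart, since $\Lambda_\cf$ is integration against kernels which are smooth in $\cf$.

\emph{Proof of 2.} Write $v=\Psi(\phi)$. By \eqref{stab} with $\lambda=0$, we have $\|\phi-\phi_*\|_{W^{1,p}}=\Ot(\delta^{3/2})$. On the segment from $\phi$ to $\phi_*$, the differential of $E\circ\Psi$ is $\Ot(\delta)$.

\emph{Proof of 3.} Fix a configuration $\cf^0$. For $x=(x_i)$ near $x^0$, let $\Xi_x$ be a diffeomorphism of $\overline\dom$ equal to $\zeta_{x_i}^{-1}\circ\zeta_{x_i^0}$ on $\{|\zeta_{x_i^0}|<3\rho\}$, and to the identity outside the sets $\{|\zeta_{x_i^0}|<4\rho\}$. It is obtained by cutting off a real affine map in each boundary coordinate. Its derivatives in $x$ and in the space variable are bounded by powers of $n$.

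We take $u\circ\Xi_x$ as the unknown, and write it in the chart $\Psi$ of $\cf^0$. The energy and $\Lambda_*$ now have coefficients depending on $x$, with derivatives $\Ot(1)$. The constraints $\Lambda_{i,m}$ no longer depend on $x$. Their derivatives in $\log T_i$ and $B_i$ are functionals of the same type, with norms $\Ot(1)$ on $W^{1,p'}$. So the equation reads $\mathcal G_\cf(\phi,\lambda)=0$, where all derivatives of $\mathcal G_\cf$, including those in $\cf$, are $\Ot(1)$ at $\cf^0$. Its linearization has an inverse of norm $\Ot(1)$. By uniqueness, the implicit function represents $u_\cf\circ\Xi_x$ for $\cf$ near $\cf^0$. Repeated differentiation of the equation gives 3.

\emph{Proof of 4.} Let $\p$ be one of the $2k_i$ derivatives $T_i\p_{x_i}$, $\p_{\log T_i}$, $\p_{B_i}$. Only the constraints with index $i$ depend on these variables. Differentiating $\Lambda_\cf(u_\cf)=0$ and $\Lambda_{i,m}(Z_\cf)=0$, we get
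\[
\p F=\lambda\cdot\Lambda(\p u_\cf)=-\sum_m\lambda_{i,m}\cdot(\p\Lambda_{i,m})(u_\cf),\qquad(\p\Lambda_{i,m})(u_\cf)=-\Lambda_{i,m}(\p Z)+\Ot(\delta).
\]
In the variable $w=\zeta_i/T_i$, the functions $\p Z^{[i]}$ are $-B_i'+O(T_i)$, $-wB_i'$, and a basis of the tangent space of $\mathcal S_{k_i}$. Up to the error $O(T_i)$, they form a basis of the tangent space of $\mathcal B_{k_i}$ at $B_i$.

A tangent vector has the form $\dot B=B(\dot P/P-\dot P^*/P^*)$ with $\deg\dot P<k_i$. By \eqref{res}, it is annihilated by all the $\Lambda_m^{B_i}$ only if $\dot P=0$. By compactness of $\overline{\Sigma'_{k_i}}$, the real $2k_i\times2k_i$ matrix $(\p\Lambda_{i,m})(u_\cf)$ is therefore invertible for large $n$.

Thus $dF=0$ implies $\lambda_{i,m}=0$ for all $i$ and $m$. Testing with $\imath u\in\mathcal T_u$ gives $\lambda_*\int\re u=0$, so that $\lambda_*=0$ as well. Hence $u$ is a continuous weak solution. Near $\p\dom$ its modulus solves a Dirichlet problem and its local phase a Neumann problem, and the usual bootstrap gives smoothness. The degrees of $u$ and $Z$ agree because $\|u-Z\|_{L^\infty}$ is small.
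\end{proof}

\section{The energy of a configuration}

\begin{prop}\label{Pexp}
There is a smooth function $R$ on $\p\dom$, independent of $n$, such that $F=F_0+\Ot(\delta^{5/2})$, where
\begin{align*}
F_0(\cf)={}&\frac{2\pi}{\eps^2}\sum_iT_i^2\Big(\log\frac1{T_i}+S(B_i)+R(x_i)\Big)\\
&-4\pi^2\sum_{i<j}T_iT_j\big(K(x_i,x_j)-\sigma_i\sigma_jK'(x_i,x_j)\big).
\end{align*}
In the variables $(x_i,\log T_i,B_i)$, the first and second derivatives of $F-F_0$ are $\Ot(\delta^{9/4})$ at every point whose $\delta^{1/8}$-neighbourhood consists of configurations.
\end{prop}

\begin{proof}
\emph{Step 1. A corrected map.} Define $\ell_i$ by $\ell_i^{[i]}=-2\imath T_i/\zeta_i$. Let $\eta_i$ solve
\[
-\Delta\eta_i+2\eps^{-2}\re\eta_i=\Delta(\chi_i\ell_i)-2\eps^{-2}\chi_i\re\ell_i\ \text{ in }\dom,\qquad\re\eta_i=\p_\nu\im\eta_i=0\ \text{ on }\p\dom ,
\]
with $\int\im\eta_i=0$. Here $\Delta(\chi_i\ell_i)$ is computed pointwise, and is supported in $\{\rho\le|\zeta_i|\le2\rho\}$. Its imaginary part has integral zero, so the Neumann problem is solvable. Up to an imaginary constant,
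\begin{equation}\label{field}
(\eta_i+\chi_i\ell_i)^{[i]}=-2\pi T_i\,(g_{x_i}+\imath\tilde h_{x_i}).
\end{equation}
The right-hand side of the equation for $\eta_i$ is $\Ot(\delta)$ in $L^{8/5}$. So $\eta_i$ is $\Ot(\delta)$ in $W^{2,8/5}\subset W^{1,8}\subset C^{3/4}$. We set
\[
\eta=\sum\eta_i+\imath c,\qquad v=Ze^\eta,
\]
where the real constant $c=\Ot(\delta)$ is chosen so that $\Lambda_*(v)=0$.

We check that $v$ satisfies the hypotheses of Proposition \ref{Pred}.2. Clearly $\|v-Z\|_{W^{1,p}}=\Ot(\delta)$, and $|v|=1$, $v\times\p_\nu v=0$ on $\p\dom$. Next, by the H\"older bound on $\eta$,
\[
\Lambda_{i,m}(v)=\Lambda_{i,m}\big(Z(e^\eta-e^{\eta(x_i)})\big)=\Ot(\delta^{7/4}).
\]
On $\{|\zeta_i|<\rho\}$ we have
\[
\mathcal N(v)=2e^\eta\sum_j\p_jZ\,\p_j\eta+v\Big\{\sum_j(\p_j\eta)^2+\eps^{-2}\big(1-|v|^2+2\re(\eta+\ell_i)\big)\Big\},
\]
where the products are complex products. By \eqref{Zest}, $\|\n Z\|_{L^{4/3}}=\Ot(\delta^{1/2})$. By \eqref{asy},
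\begin{equation}\label{tail}
\big|1-|Z_i|^2+2\chi_i\re\ell_i\big|\le\frac{CT_i^2}{|\zeta_i|(T_i+|\zeta_i|)},
\end{equation}
and this is $\Ot(\delta^{7/4})$ in $L^{8/7}$. Hence $\mathcal N(v)$ is $\Ot(\delta^{3/2})$ in $L^{8/7}(\{|\zeta_i|<\rho\})$.

Outside these sets, $\log v$ differs from $\eta+\sum\chi_i\ell_i$ by $\Ot(\delta^2)$ in $C^2$. The latter function solves the linearized equation, so $\mathcal N(v)$ is $\Ot(\delta^2)$ in $L^{8/7}$ there. Since $W^{1,p'}\subset L^8$, \eqref{first} gives $\|dE(v)\|_{\mathcal T_v^*}=\Ot(\delta^{3/2})$. We conclude that
\[
F=E(v)-\pi\sum k_i+\Ot(\delta^{5/2}).
\]

\emph{Step 2. Expansion of $E(v)$.} For $\psi\in H^1$ with $\re\psi=0$ on $\p\dom$, set
\begin{gather*}
Q_0(\psi,\psi)=\int_\dom|\n\psi|^2+2\eps^{-2}(\re\psi)^2,\\
L_i(\psi)=\int_\dom4\big(\ell_i^{[i]}\p_{\bar z}\chi_i\big)\cdot\p_{\bar z}\psi^{[i]}+2\eps^{-2}\chi_i\re\ell_i\,\re\psi .
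\end{gather*}
For such $\psi$ we have $\int|\n\psi|^2=4\int|\p_{\bar z}\psi^{[i]}|^2$. The sets $\{Z_i\ne1\}$ are disjoint, so
\[
E(v)=E(e^\eta)+\sum_i\big[E(Z_ie^\eta)-E(e^\eta)\big].
\]
We apply \eqref{bog} to $(Z_ie^\eta)^{[i]}$. The $\p_{\bar z}$ derivative of this map is the map itself multiplied by $\log B_i(\zeta_i/T_i)\,\p_{\bar z}\chi_i+\p_{\bar z}\eta^{[i]}$. Using $\|Z-1\|_{L^2}+\|\eta\|_{W^{1,8}}=\Ot(\delta)$, \eqref{asy} and \eqref{tail}, we find
\begin{equation}\label{Ev}
E(v)-\pi\sum k_i=\tfrac12Q_0(\eta,\eta)+\sum_i\big(L_i(\eta)+e_i\big)+\Ot(\delta^{5/2}),
\end{equation}
where
\[
e_i=2\int_\dom|\ell_i|^2|\p_{\bar z}\chi_i|^2+\frac1{4\eps^2}\int_\dom(1-|Z_i|^2)^2 .
\]
An integration by parts shows that $Q_0(\eta_i,\cdot)=-L_i$. There is no boundary term, because $\ell_i$ and $\psi$ are imaginary and $\p_\nu\chi_i=0$ on $\p\dom$. In particular $L_i(\eta_j)=L_j(\eta_i)$, and the main term of \eqref{Ev} equals
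\[
\sum_{i<j}L_i(\eta_j)+\sum_i\Big(e_i+\tfrac12L_i(\eta_i)\Big).
\]

\emph{Step 3. The terms $i\ne j$.} Let $f=\eta_j^{[i]}$, and work in the coordinate $\zeta_i=\xi+\imath y$. On the support of $\chi_i$, the function $f$ is smooth and solves the homogeneous linearized equation. On the real axis, $\p_{\bar\zeta}f=\frac\imath2(\p_\xi\im f+\p_y\re f)$.

We integrate by parts in $L_i(\eta_j)$ outside a small half-disc centred at $x_i$. The interior terms cancel, and there remains the limit of
\[
4\re\frac1{2\imath}\oint\chi_i\,\frac{-2\imath T_i}{\zeta}\ \overline{\p_{\bar\zeta}f}\,d\zeta .
\]
The real axis does not contribute. The small half-circle, run clockwise, contributes $2\pi T_i(\p_\xi\im f+\p_y\re f)(0)$. With \eqref{field}, this gives
\begin{align*}
L_i(\eta_j)&=2\pi T_i\big(\sigma_i\p_\tau\im\eta_j-\p_\nu\re\eta_j\big)(x_i)\\
&=-4\pi^2T_iT_j\big(K(x_i,x_j)-\sigma_i\sigma_jK'(x_i,x_j)\big).
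\end{align*}

\emph{Step 4. The terms $i=j$.} By conjugation we may assume $\sigma_i=1$. We split $\int(1-|Z_i|^2)^2$ at $|\zeta_i|=T_i^{1/2}$. In the inner part the area element is $1+O(|\zeta_i|)$ times the flat one. By the definition of $S$ and \eqref{asy}, this part equals
\[
8\pi T_i^2\big(\log T_i^{-1/2}+S(B_i)+c_1\big)+\Ot(\delta^{5/2}).
\]
The absolute constant $c_1$ accounts for the replacement of a strip by a half-disc. In the outer part we use \eqref{tail}. Write ${\rm f.p.}\!\int$ for the limit, as $s\to0$, of $\int_{\dom\setminus\{|\zeta_i|<s\}}-2\pi T_i^2\log(1/s)$. Since $\frac12L_i(\eta_i)$ is the minimum of $\frac12Q_0+L_i$, we obtain
\begin{align*}
e_i+\tfrac12L_i(\eta_i)={}&\frac{2\pi}{\eps^2}T_i^2\Big(\log\frac1{T_i}+S(B_i)+c_1\Big)+\Ot(\delta^{5/2})\\
&+\min_\psi\Big\{2\int_\dom|\p_{\bar z}(\chi_i\ell_i+\psi)|^2+\eps^{-2}\,{\rm f.p.}\!\int\big(\re(\chi_i\ell_i+\psi)\big)^2\Big\}.
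\end{align*}
The minimum is homogeneous of degree two in $T_i$. It does not depend on the cutoff function, since a change of $\chi_i$ is absorbed in $\psi$. So we may compute it with a cutoff of fixed size. Pulling back by diffeomorphisms as in the proof of Proposition \ref{Pred}.3, we then see that it is $T_i^2$ times a smooth function of $x_i$. This defines $R$ and proves the first assertion.

\emph{Step 5. Derivatives.} For $j\le2$, a function $f$ on $[-h,h]$ satisfies
\[
|f^{(j)}(0)|\le C\big(h^{-j}\sup|f|+h^{20-j}\sup|f^{(20)}|\big).
\]
We apply this to $F-F_0$ along segments, with $h=\delta^{1/8}$. The derivatives of order $20$ are $\Ot(1)$, by Proposition \ref{Pred}.3 and \eqref{ker}. The second assertion follows.
\end{proof}

\section{Proof of Lemma \ref{Llin}}\label{Slin}

We first prove that
\begin{equation}\label{coer}
\|\phi\|_{H^1}^2\le\Ot(1)\,Q(\phi,\phi)\qquad\text{for }\phi\in X_2\cap\ker\Lambda .
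\end{equation}
Real numbers $\kappa=(\kappa_i)$ will be chosen below. We write $\approx$ and $\gtrsim$ for equalities and inequalities which hold up to an additive error $\Ot(\delta)(\|\phi\|_{H^1}^2+|\kappa|^2)$. By \eqref{Znorm} and \eqref{Q},
\begin{equation}\label{Qapp}
Q(\phi,\phi)\approx\int_\dom\big(|\n\phi|^2+2\eps^{-2}(\re\phi)^2\big)-\int_{\p\dom}(Z\cdot\p_\nu Z)|\phi|^2 .
\end{equation}

\subsection{The estimate near one bubble}

Fix a constant $A>1$ with $\coth(\log A)\le1+c_0/2$, and let $\rho'=\rho/A$. We work in the coordinate $\zeta=\zeta_i$, and assume $\sigma_i=1$; otherwise we conjugate. Let $H_s=\{|\zeta|<s\}\cap\HH$ and $B=B_i(\cdot/T_i)$. Then $Z=B$ on $H_\rho$, and $Z\cdot\p_\nu Z=|B'|$ on its flat side.

On $H_\rho\setminus H_{\rho'}$ put $f=\phi/B$. It is imaginary on the real axis. Let $\hat f$ be the finite energy harmonic function on $\HH\setminus H_{\rho'}$ which equals $f$ on $\{|\zeta|=\rho'\}$ and satisfies $\re\hat f=\p_y\im\hat f=0$ on the real axis. Set
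\[
X=\int_{H_\rho\setminus H_{\rho'}}|\n f|^2,\qquad Y=\int_{\HH\setminus H_{\rho'}}|\n\hat f|^2 .
\]
Reflect across the real axis and expand in Fourier series. For given values on the inner circle, the mode of order $m$ has energy on the annulus at least $\tanh(|m|\log A)$ times that of its exterior harmonic extension. Hence $Y\le(1+c_0/2)X$.

Let $\Phi=\phi$ on $H_{\rho'}$ and $\Phi=B\hat f$ elsewhere in $\HH$. For $|\zeta|\ge\rho'$ we have $|B-1|+|\zeta||B'|\le CT_i/|\zeta|$. Therefore
\[
Q_i:=\int_{H_\rho}|\n\phi|^2-\int_{-\rho}^\rho|B'||\phi|^2\approx Q_B(\Phi)+X-Y .
\]
After rescaling, Lemma \ref{Lmodel} applies to $\Phi$. It gives $\kappa_i\in\R$ such that $Q_B(\Phi)\gtrsim c_0(I_i+Y)$, where
\[
I_i=\int_{H_{\rho'}}|\n(\phi-\imath\kappa_iZ)|^2+\frac1{16T_i^2}\int_{H_{T_i}}|\phi-\imath\kappa_iZ|^2 .
\]
Since $(1-c_0)(1+c_0/2)\le1-c_0/2$, we obtain
\begin{equation}\label{loc}
Q_i\gtrsim\frac{c_0}2(I_i+X)\approx\frac{c_0}2\Big(I_i+\int_{H_\rho\setminus H_{\rho'}}|\n\phi|^2\Big).
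\end{equation}

\subsection{Coercivity}

Set $\tilde\phi=\phi-\imath\sum\kappa_i(Z_i-1)$. On $\{|\zeta_i|<\rho\}$ we have $\tilde\phi-\imath\kappa_i=\phi-\imath\kappa_iZ$. Moreover $\tilde\phi-\phi$ is $\Ot(\delta)|\kappa|$ in $L^2(\dom)$, and also in $C^1$ outside the sets $\{|\zeta_i|<\rho'\}$. Outside the sets $\{|\zeta_i|<\rho\}$ we have $Z\cdot\p_\nu Z=\Ot(\delta)$.

We sum \eqref{loc} over $i$ and use \eqref{Qapp}. Since $\int\im\phi=0$, the Poincar\'e inequality gives, for some $c>0$,
\[
Q(\phi,\phi)\gtrsim c\Big(\|\tilde\phi\|_{H^1}^2+\sum_iT_i^{-2}\int_{|\zeta_i|<T_i}|\tilde\phi-\imath\kappa_i|^2\Big).
\]
By H\"older's inequality and the embedding $H^1\subset L^n$,
\[
T_i^{-2}\int_{|\zeta_i|<T_i}|\tilde\phi|^2\le\Ot(1)\|\tilde\phi\|_{H^1}^2 .
\]
So the bracket controls $|\kappa|^2$, and then $\|\phi\|_{H^1}^2$, up to a factor $\Ot(1)$. The errors can now be absorbed, and \eqref{coer} follows.

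\subsection{From $H^1$ to $W^{1,p}$}

Injectivity in Lemma \ref{Llin} follows from \eqref{coer} and the surjectivity of $\Lambda$. Using the right inverse of $\Lambda$, it remains to solve, for $\mathbf f=(f_0,f_1)\in L^p$,
\begin{equation}\label{lineq}
Q(\phi,\psi)-\lambda\cdot\Lambda\psi=\int_\dom f_0\cdot\psi+f_1\cdot\n\psi\quad\text{for all }\psi\in X_2,\qquad\Lambda\phi=0 .
\end{equation}
Indeed, every element of $X_{p'}^*$ has this form, and $X_2$ is dense in $X_{p'}$. By \eqref{coer}, for $\mathbf f\in L^2$ there is a unique solution, and $\|\phi\|_{H^1}+|\lambda|\le\Ot(1)\|\mathbf f\|_{L^2}$.

Suppose now that $\mathbf f\in L^4$. Within distance $\delta^2$ of $\p\dom$ we have $|Z|\ge1/2$. There we write $\phi=(\phi_1+\imath\phi_2)Z/|Z|$, and likewise for $\psi$. Then \eqref{lineq} becomes a Dirichlet problem for $\phi_1$ and a Neumann problem for $\phi_2$, each with principal part $\Delta$.

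All the other terms, including the boundary term and those produced by a cutoff at distance $\delta^2$, have coefficients $O(\delta^{-C})$. By the Sobolev and trace embeddings, they define functionals on $W^{1,4/3}$ of norm at most $\delta^{-C}(\|\phi\|_{H^1}+|\lambda|+\|\mathbf f\|_{L^4})$. The $W^{1,4}$ estimates for the Laplacian, in the interior and at the boundary, give
\[
\|\phi\|_{W^{1,4}}\le\delta^{-C}\|\mathbf f\|_{L^4}.
\]

Finally we apply the Riesz-Thorin theorem to $\mathbf f\mapsto(\phi,\n\phi)$, between $L^2$ and $L^4$. The interpolation parameter corresponding to $p$ is $O(1/n)$, and $\delta^{-C/n}=e^{O(n)}$. Hence $\|\phi\|_{W^{1,p}}\le\Ot(1)\|\mathbf f\|_{L^p}$. \qed

\section{Proof of Theorem \ref{T2}}

\subsection{Choice of variables}

On $\Gamma_0$ we place bubbles indexed by $i\in\Z/n\Z$. Their signs are $\sigma_i=(-1)^i\sigma_0$, where $\sigma_0q_0\ge0$. Their degrees are $k_0=|q_0|+1$ and $k_i=1$ for $i\neq0$. Let $J=\{l\ge1:q_l\ne0\}$. For $l\in J$ we place on $\Gamma_l$ one bubble $(x'_l,T'_l,B'_l)$, with the sign of $q_l$ and with degree $|q_l|$. By \eqref{Zest}, $Z$ has degrees $\qb$. The sum of the degrees of all the bubbles is $n+|\qb|$.

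We split the parameters in two groups. The first is
\[
\theta=\big(x_0,B_0,(x_l',B_l')_{l\in J}\big)\in\Theta:=\Gamma_0\times\Sigma_{k_0}\times\prod_{l\in J}(\Gamma_l\times\Sigma_{|q_l|}).
\]
The second is $\vb=(\mu,t,\gamma,t')$, where $\mu\in\R$, $t'\in\R^J$, and $t,\gamma\in\R^{\Z/n\Z}$ have zero sum. With $a$ as in \eqref{hopf} and $x_i$ measured by arc length, we set
\[
T=\delta^{1+\mu},\qquad T_i=Te^{t_i},\qquad x_{i+1}=x_i+r(1+\gamma_i),\qquad T_l'=\frac Tn\,a(x_l')\,e^{t_l'} .
\]
Thus $(\vb,\theta)$ are coordinates on the space of configurations. We use the Euclidean norm
\[
|\vb|^2=n\mu^2+|t|^2+|\gamma|^2+|t'|^2,
\]
and work in a ball $|\vb|\le\varrho$, where $\varrho$ is small and independent of $n$. In this ball $\log(T/\delta)=O(n^{3/2})$, so all the conclusions of Proposition \ref{Pexp} apply.

\subsection{Solving for the masses and the spacings}

\begin{lem}\label{Lchain}
For large $n$ there is a smooth function $\vb(\theta)$, defined near $\Theta$, such that $|\vb(\theta)|=o(1)$ and $\p_\vb F(\vb(\theta),\theta)=0$. At these points, the Hessian of $F$ with respect to $\gamma$ is negative definite.
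\end{lem}

\begin{proof}
The equation $\p_\vb F=0$ is equivalent to $\mathcal P=(\mathcal P^1,\mathcal P^2,\mathcal P^3)=0$, where
\[
\mathcal P^1_i=\frac{r^2}{T^2}\frac{\p F}{\p\log T_i}\quad(i\in\Z/n\Z),\qquad\mathcal P^2=\frac{r^2}{T^2}\,\Pi\n_\gamma F,\qquad\mathcal P^3_l=\frac{r^2n^2}{2\pi^3T^2a(x_l')^2}\frac{\p F}{\p\log T'_l}.
\]
Here $\Pi$ is the projection on the vectors with zero sum. There are as many equations as unknowns. By Proposition \ref{Pexp}, replacing $F$ with $F_0$ changes $\mathcal P$ by $\Ot(\delta^{1/4})$ in $C^1$. We make this replacement.

\emph{Step 1. The bubbles on the other components.} By \eqref{delta},
\begin{equation}\label{logT}
\frac{2\pi}{\eps^2}\log\frac1T=\frac{\pi^3(1+\mu)}{r^2}.
\end{equation}
The linear maps $\vb\mapsto\mu$, $\vb\mapsto x_i-x_0-ir$ and $\vb\mapsto t/\sqrt n$ have norms $O(n^{-1/2})$. Hence, with errors $o(1)$ in $C^1$ on the ball,
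\[
r\sum_ie^{t_i}K(x_l',x_i)=\int_{\Gamma_0}K(x_l',x)\,dx+o(1),\qquad r\sum_i(-1)^ie^{t_i}K'(x_l',x_i)=o(1).
\]
The interaction of two bubbles on $\p\dom\setminus\Gamma_0$ contributes $O(r^2)$ to $\mathcal P^3$. By the choice of $a$ in \eqref{hopf}, it follows that
\begin{equation}\label{sat}
\mathcal P^3_l=e^{2t_l'}-e^{t_l'}+o(1)\qquad\text{in }C^1 .
\end{equation}

\emph{Step 2. The chain.} For $m\geq1$ let $\gamma_{i,m}=(\gamma_i+\dots+\gamma_{i+m-1})/m$. The distance from $x_i$ to $x_{i+m}$, measured forwards along $\Gamma_0$, is $rm(1+\gamma_{i,m})$. In $K-\sigma_i\sigma_jK'$, the main terms of \eqref{ker} cancel when the signs are equal and add up when they are opposite. Using \eqref{logT}, and omitting terms which do not involve $t$ or $\gamma$, we get $r^2T^{-2}F_0=\mathcal M+\mathcal R$, with
\begin{gather*}
\mathcal M=\pi^3(1+\mu)\sum_ie^{2t_i}-8\pi\sum_i\ \sum_{m\ge1\text{ odd}}\frac{e^{t_i+t_{i+m}}}{m^2(1+\gamma_{i,m})^2},\\
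\mathcal R=\sum_i\sum_{m=1}^{n/2}\frac rm\,\varphi_{i,m}(t_i,t_{i+m},\gamma_{i,m},x_i,t').
\end{gather*}
The functions $\varphi_{i,m}$ are uniformly bounded in $C^2$. For the terms coming from $\mathsf k$, this is \eqref{ker}. The remaining self-energies, and the interactions with the other components, carry a factor $r^2$ and are included in $m=1$. These formulas hold without the restriction $\sum t_i=0$, and $(\mathcal P^1,\mathcal P^2)=(\n_t,\Pi\n_\gamma)(\mathcal M+\mathcal R)$.

We have
\[
\sum_i\gamma_{i,m}^2\le|\gamma|^2,\qquad\sum_{i=0}^{n-1}|x_i-x_0-ir|^2\le C|\gamma|^2 .
\]
By the Cauchy-Schwarz inequality, the gradient and the Hessian of $\mathcal R$ therefore have norms $O(r\sqrt n\log n)=o(1)$.

Since $\sum_{m\text{ odd}}m^{-2}=\pi^2/8$, we have $\n_t\mathcal M=0$ at $\vb=0$. At that point $\n_\gamma\mathcal M$ has equal components, so $\Pi\n_\gamma\mathcal M=0$. Let $\mathcal L$ be the differential at $\vb=0$ of $(\n_t\mathcal M,\Pi\n_\gamma\mathcal M,t')$. The series $\sum m^{-2}$ converges, and $|t_i|,|\gamma_{i,m}|\le|\vb|$. Together with \eqref{sat}, this gives
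\begin{equation}\label{newton}
|\mathcal P(0)|=o(1),\qquad\|D\mathcal P(\vb)-\mathcal L\|\le C|\vb|+o(1).
\end{equation}

\emph{Step 3. The inverse of $\mathcal L$ is bounded.} The variable $\mu$ contributes the constant vector $2\pi^3\mu(1,\dots,1)$, whose norm is $2\pi^3\sqrt n|\mu|$. The variables $t$ and $\gamma$ contribute vectors with zero sum. They do so through the second order part of $\mathcal M$, which is
\begin{equation}\label{hess}
8\pi\sum_i\sum_{m\text{ odd}}\frac1{m^2}\Big\{\frac12(t_i-t_{i+m})^2+2(t_i+t_{i+m})\gamma_{i,m}-3\gamma_{i,m}^2\Big\}.
\end{equation}
This form is invariant under shifts of $i$. On the Fourier mode of frequency $\omega$ it is given by the Hermitian matrix
\[
8\pi\begin{pmatrix}A_1&A_2\\ \bar A_2&-A_3\end{pmatrix}.
\]
With $\pi_m=m^{-1}\sum_{0\le j<m}e^{\imath j\omega}$, and with sums over odd $m\geq1$, the entries are
\[
A_1=\sum\frac{1-\cos m\omega}{m^2},\qquad A_2=\sum\frac{(1+e^{-\imath m\omega})\pi_m}{m^2},\qquad A_3=3\sum\frac{|\pi_m|^2}{m^2}.
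\]
They are continuous on $\R/2\pi\Z$ and independent of $n$. We have $A_3\ge3$, $A_1>0$ for $\omega\ne0$, and $A_2(0)=\pi^2/4$. So $A_1A_3+|A_2|^2$ has a positive minimum, and $\|\mathcal L^{-1}\|\le C$.

For small $\varrho$ and large $n$, \eqref{newton} shows that $\vb\mapsto\vb-\mathcal L^{-1}\mathcal P(\vb)$ is a contraction of the ball. Its fixed point is $o(1)$, and is smooth in $\theta$ by the implicit function theorem. The last assertion of the lemma follows from \eqref{newton} and from the term $-3\gamma_{i,1}^2$ in \eqref{hess}.
\end{proof}

\subsection{Conclusion}

Let $\theta$ maximize $F(\vb(\theta),\theta)$ on the compact set $\Theta$. By Lemma \ref{Lchain}, the differential of this function is $\p_\theta F(\vb(\theta),\theta)$.

We claim that $\theta$ is an interior point of $\Theta$. Otherwise one of the profiles, say $B$, has degree $k\ge2$ and satisfies $S(B)=s_k$. Let $T_B=\delta^{1+o(1)}$ be the mass of that bubble. By Lemma \ref{Lshape}, the vector $\n S(B)$ points into $\Sigma_k$, and its length is bounded below. By Proposition \ref{Pexp}, the derivative of $F$ in this direction is
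\[
\frac{2\pi}{\eps^2}\,T_B^2\,|\n S(B)|^2+\Ot(\delta^{9/4})>0 .
\]
This contradicts maximality and proves the claim.

Hence $dF=0$ at $\cf=(\vb(\theta),\theta)$. By Proposition \ref{Pred}, $u_n:=u_\cf$ is a smooth solution of \eqref{GL}, and $\|u_n-Z_\cf\|_{L^\infty}=\Ot(\delta)$.

To compute the energy, we sum the equations $\p F/\p\log T_i=0$ over all the bubbles. This gives $2F_0-2\pi\eps^{-2}\sum T_i^2=\Ot(\delta^{9/4})$, and therefore
\[
E_\eps(u_n)-\pi(n+|\qb|)=\frac\pi{\eps^2}\sum_iT_i^2+\Ot(\delta^{9/4})=\delta^{2+o(1)} .
\]

Finally, by Lemma \ref{Lchain}, $F$ takes smaller values at configurations arbitrarily close to $\cf$. The map $\cf\mapsto u_\cf$ is continuous into $H^1$, so $u_n$ is not a local minimizer. \qed

\appendix
\section{Proof of Lemma \ref{Lshape}}\label{App}

Let $M_k=\sup_{\mathcal S_k}S$. We prove by induction on $k\geq2$ that $M_{k-1}<M_k<\infty$ and that $\{S\ge s\}$ is compact in $\mathcal S_k$ for every $s>M_{k-1}$. In particular $M_k$ is attained, as is trivially the case for $M_1$. The lemma then follows by taking for $s_k$ a regular value of $S$ in $(M_{k-1},M_k)$, which exists by Sard's theorem.

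We write $t_j=\im a_j$, and $\mathsf p_t(\xi)=t/(\pi(\xi^2+t^2))$ for the Poisson kernel of $\HH$.

\subsection{Behaviour at infinity}

If $\im a=t$, then
\[
1-|b_a|^2=\frac{4ty}{|w-\bar a|^2}\le4\pi t\,\mathsf p_{y+t}(\xi-\re a).
\]
The semigroup property of $\mathsf p_t$ gives, with $t'=\im a'$,
\begin{equation}\label{pair}
\frac1{8\pi}\int_{0<y<Y}(1-|b_a|^2)(1-|b_{a'}|^2)\le tt'\log\frac{|a-\bar a'+2\imath Y|}{|a-\bar a'|}.
\end{equation}
Since $1-|fg|^2\le(1-|f|^2)+(1-|g|^2)$ when $|f|,|g|\le1$, we deduce
\[
U(B)\le\sum_{i,j}t_it_j\log\frac2{|a_i-\bar a_j|},\qquad U(B)\le U(B/b_{a_k})+\sum_{\max(i,j)=k}t_it_j\log\frac2{|a_i-\bar a_j|}.
\]
Note that $|a_i-\bar a_j|\ge t_i+t_j$. In particular $M_k<\infty$.

Consider a sequence leaving every compact subset of $\mathcal S_k$. After extraction and relabelling, there are two cases. If $t_k\to0$, the second inequality gives $\limsup S\le M_{k-1}$. Otherwise all the $t_j$ are bounded below and some $|a_i-a_j|$ tends to infinity, and the first inequality gives $S\to-\infty$. So $\{S\ge s\}$ is compact for $s>M_{k-1}$.

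\subsection{Adding a zero increases the maximum}

Let $B\in\mathcal S_{k-1}$ satisfy $S(B)=M_{k-1}$. By invariance, $B$ maximizes $S$ on $\mathcal B_{k-1}$. Thus $\p_{t_j}S(B)=0$, that is,
\begin{equation}\label{crit}
\p_{t_j}U(B)=2U(B)-1\qquad(1\le j\le k-1).
\end{equation}

For $x\in\R$ we have $1-|Bb_{x+\imath t}|^2=(1-|B|^2)+|B|^2(1-|b_{x+\imath t}|^2)$. The square of the last term contributes $O(t^2|\log t|)$ to $U$. Therefore
\[
\frac{d}{dt}\Big|_{t=0^+}S(Bb_{x+\imath t})=V(x)-2U(B)+1,
\]
where $V=\lim_{Y\to\infty}V_Y$ and
\[
V_Y(x)=\frac1\pi\int_{0<y<Y}(1-|B|^2)|B|^2\frac{y}{|w-x|^2}-2\log Y .
\]
It suffices to find $x$ with $V(x)>2U(B)-1$.

Dividing \eqref{pair} by $t'$ and letting $t'\to0$, we find that $V_Y\le C$ for $Y\ge2$, and that
\[
V(x)\le2\sum_jt_j\log\frac2{|x-a_j|}\longrightarrow-\infty\qquad\text{as }|x|\to\infty .
\]
Restricting the integral to $|w|>C(1+|x|)$ and using \eqref{asy}, we also get $V_Y(x)\ge-C\log(2+|x|)$ for $Y\geq2$.

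Let $\mathsf p(x)=\sum_j\mathsf p_{t_j}(x-\re a_j)$, which has integral $k-1$, and let $\mathsf D=\p_y+\sum_j\p_{t_j}$. Then
\[
\int_\R\mathsf p(x)\frac y{|w-x|^2}\,dx=\sum_j\frac{y+t_j}{|w-\bar a_j|^2}=-\frac12\mathsf D\log|B| ,
\]
and consequently
\[
\int_\R\mathsf p\,V_Y=\frac1{8\pi}\int_{0<y<Y}\mathsf D\big[(1-|B|^2)^2\big]-2(k-1)\log Y .
\]
The contribution of $\p_y$ is $\frac1{8\pi}\int_{y=Y}(1-|B|^2)^2$, which tends to $0$. The rest of the right-hand side tends to $\sum_j\p_{t_j}U(B)$. By dominated convergence and \eqref{crit},
\[
\int_\R\mathsf p\,\big(V-2U(B)+1\big)=0 .
\]
The integrand is negative for large $|x|$, so it is positive somewhere. Hence $M_k>M_{k-1}$. \qed

\end{document}
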